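# A wild genericity theorem, and the essential dimension of moduli of curves and abelian varieties in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The genericity theorem for essential dimension is known for tame stacks and fails for wild ones. We prove that in odd characteristic it holds at every point with finite stabilizer, however wild or non-reduced, provided the stack is smooth, lifts to the Witt vectors, and has generic stabilizer of order prime to the characteristic. More generally, the lift may have ramification index $e<p-1$, and this bound is sharp. Together with a separate argument in characteristic 2, this determines the essential dimension of $\mathcal M_{g,n}$, $\overline{\mathcal M}_{g,n}$ and $\mathcal A_g$ over every field.

## 1. Introduction

Let $X$ be an algebraic stack over a field $k$, and let $\xi\in X(L)$ for a field extension $L/k$. The *essential dimension* $\operatorname{ed}_k\xi$ is the least transcendence degree over $k$ of an intermediate field to which $\xi$ descends. The supremum over all $\xi$ is $\operatorname{ed}_kX$. If $X$ is integral, the supremum over dominant $\xi$ is the *generic essential dimension* $\operatorname{ged}_kX$.

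Brosnan, Reichstein and Vistoli [BRV1, Question 1.1] asked, for an arbitrary field $k$, how many parameters are needed to define a smooth curve of genus $g$. In other words, they asked for $\operatorname{ed}_k\mathcal M_g$.

### Previous results

- In characteristic 0, [BRV1, Theorem 1.2] computes $\operatorname{ed}\mathcal M_{g,n}$ and $\operatorname{ed}\overline{\mathcal M}_{g,n}$. The main tool is the *genericity theorem*: $\operatorname{ed}X=\operatorname{ged}X$ for smooth integral tame Deligne–Mumford stacks.
- For the stack $\mathcal A_g$ of principally polarized abelian varieties, Fakhruddin [BRV1, Theorem A.1] proved $\operatorname{ed}\mathcal A_g=g(g+1)/2+2^{v_2(g)}$. His result covers characteristic 0, and characteristic $p$ under a hypothesis that makes $\mathcal A_g$ tame.
- Reichstein and Vistoli [RV] extended genericity to points with reductive stabilizer in characteristic 0. Bresciani and Vistoli [BV] proved it in all characteristics for points with finite linearly reductive stabilizer.
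- Bresciani and Vistoli deduced that a reduced local complete intersection curve of genus $g\ge3$ with finite linearly reductive automorphism group scheme has essential dimension at most $3g-3$ (at most $5$ if $g=2$). They leave open whether finiteness of the automorphism group scheme suffices in positive characteristic [BV, §2].
- Gao [G] showed that the stack of polarized K3 surfaces of degree $\delta>2$ has essential dimension 19 over $\overline{\mathbb F}_p$, for $p\ge23$ and $p\nmid\delta$.

These genericity theorems do not apply to points with wild finite stabilizer.

### New results

Throughout, $R$ is a discrete valuation ring (DVR) with uniformizer $\pi$, fraction field $K$ of characteristic 0, residue field $k$ of characteristic $p>0$, and ramification index $e=v(p)$.

**Theorem A.** *Let $X$ be a smooth algebraic stack over $R$ with $X_k$ integral. Let $\xi\in X_k(L)$ have finite, possibly non-reduced, automorphism group scheme.*

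1. *If $e<p-1$ and the generic stabilizer of $X_k$ is finite of order prime to $p$, then $\operatorname{ed}_k\xi\le\operatorname{ged}_kX_k$.*
2. *If $e=p-1$, the generic stabilizer of $X_k$ is trivial, and $\dim X_k\ge1$, then $\operatorname{ed}_k\xi\le\operatorname{ged}_kX_k+1$.*
3. *For every prime $p$ there is an example with equality in (2).*

**Theorem B.** *Over every field $k$,*
$$
\operatorname{ed}_k\mathcal M_{g,n}=\begin{cases}
0&(g,n)=(0,1),(0,2),\\
2&(g,n)=(0,0),(1,1),\\
\infty&(g,n)=(1,0),\\
5&(g,n)=(2,0),\ \operatorname{char}k\neq2,\\
4&(g,n)=(2,0),\ \operatorname{char}k=2,\\
3g-3+n&\text{otherwise.}
\end{cases}
$$
*If $2g-2+n>0$, then $\operatorname{ed}_k\overline{\mathcal M}_{g,n}=\operatorname{ed}_k\mathcal M_{g,n}$.*

**Theorem C.** *Over every field $k$, and for every $g\ge1$,*
$$
\operatorname{ed}_k\mathcal A_g=\frac{g(g+1)}2+\begin{cases}2^{v_2(g)}&\operatorname{char}k\ne2,\\1&\operatorname{char}k=2.\end{cases}
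$$

**Theorem D.** *Let $k$ have characteristic $p>2$.*

1. *Let $C$ be a proper, geometrically reduced and connected, local complete intersection curve of arithmetic genus $g\ge2$ over an extension of $k$. If its automorphism group scheme is finite, then $\operatorname{ed}_kC\le3g-3$ for $g\ge3$, and $\operatorname{ed}_kC\le5$ for $g=2$.*
2. *The stack of primitively polarized K3 surfaces of degree $\delta>2$, with $p\nmid\delta$, has essential dimension $19$.*

Theorem B answers Question 1.1 of [BRV1] over all fields. Theorem D(1) answers the question of Bresciani and Vistoli in every odd characteristic. We do not settle that question in characteristic 2 for curves that are not stable. There we obtain the bound $3g-2$ for $g\ge3$ (Remark 7.3). The characteristic 0 cases of Theorems B and C are in [BRV1], so we treat only positive characteristic.

### Method

We use the strategy that Scavia [S] applied to quiver representations, building on Biswas, Dhillon and Hoffmann [BDH]. The essential dimension of an object is the transcendence degree of its field of moduli plus a contribution from its residual gerbe. When stabilizers are not reductive, one can still prove genericity by showing that the increase in the second term is at most the drop in the first. We also adapt the computation in [S] of the index of the generic gerbe, which extends a twisted sheaf to the whole stack and evaluates it at a very symmetric point.

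The new ingredient is the bound on the residual gerbe. A wild stabilizer can act trivially on the normal space of a point of codimension $c$. We let it act instead on the $c$-dimensional affine space obtained by dilating the *lifted* stack at that point. A trace computation shows that this action is generically free when the generic stabilizer is trivial and $e<p-1$. The computation is an analogue for groupoids of Raynaud's uniqueness theorem for finite flat models [Ra].

## 2. Conventions and quoted results

Stacks have separated diagonal of finite type, as in [LMB]. The *order* of a finite group scheme is its length. An *étale gerbe* is a gerbe with finite étale inertia, and its *group* is its geometric stabilizer. An *affine bundle* is a torsor under a vector bundle.

We use the following results.

**(F1)** Extending the base field does not increase the essential dimension of a stack. If $f$ is representable and locally of finite type, with fibres of dimension at most $s$, then $\operatorname{ed}\xi\le\operatorname{ed}f(\xi)+s$ [BRV1, §2 and Theorem 3.2].

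**(F2)** If $X$ is integral with finite inertia and has generic gerbe $\mathcal G\to\operatorname{Spec}F$, then $\operatorname{ged}_kX=\dim X+\operatorname{ed}_F\mathcal G$ [BV, §1].

**(F3)** For a prime $\ell$, the essential dimension of a $\mu_\ell$-gerbe over a field is the index of its Brauer class. If a finite group scheme $G$ has a central $\mu_\ell$, and the boundary of some $G/\mu_\ell$-torsor over an extension field has index $\ell$, then $\operatorname{ed}BG\ge\ell$ [BRV1, Theorem 1.3 and Corollary 4.2].

**(F4)** Consider an étale gerbe over a DVR whose group has order invertible in that ring. The essential dimension of its special fibre is at most that of its generic fibre [BRV2, Theorem 1.2].

**(F5)** A stack $Y$ of finite type over a noetherian ring, with finite inertia, has a coarse space $M$ of finite type. The map $Y\to M$ is a proper universal homeomorphism, and its formation commutes with flat base change [KM].

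If $X$ is locally of finite type over such a ring and $\xi\in X(L)$ has finite stabilizer, there is a representable étale map $Y\to X$, with $Y$ of finite type and finite inertia, such that $\xi$ lifts to $Y(L)$ ([KM]; see [BRV1, Lemma 6.4] and [BV, §3]).

**(F6)** A finite étale closed subgroup $\mathcal H$ of the inertia of $Y$ can be removed by *rigidification*. That is, there is an étale gerbe $Y\to\overline Y$ such that the stabilizers of $\overline Y$ are those of $Y$ modulo $\mathcal H$ [AOV, Theorem A.1].

## 3. Affine bundles and $p$-gerbes

For a finite $p$-group $N$, let $\Phi(N)=N^p[N,N]$, and let $\Phi^\ell$ be the $\ell$-th iterate of $\Phi$. Thus $\Phi^0(N)=N$, and $\Phi(N)=1$ exactly when $N$ is elementary abelian. The first lemma is standard Artin–Schreier theory.

**Lemma 3.1.** *Let $F$ be an infinite field of characteristic $p$. Let $\mathcal G$ be an étale gerbe over $F$ whose group $N$ is a $p$-group with $\Phi^\ell(N)=1$. Then $\operatorname{ed}_F\mathcal G\le\ell$.*

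*Proof.* The case $\ell=0$ is trivial. Suppose $\ell=1$. Then $\mathcal G$ is banded by an étale form $M$ of $N$.

By Galois descent, $\operatorname{Hom}_F(M,\mathbb G_a)$ is an $F$-form of the vector space $\operatorname{Hom}(N,F^{\rm sep})$. The non-injective homomorphisms lie in finitely many proper subspaces. Since $F$ is infinite, $M$ embeds in $\mathbb G_a$, and the quotient is isomorphic to $\mathbb G_a$.

It follows that $H^2(F,M)=0$, so $\mathcal G\cong BM$. It also follows that $L\to H^1(L,M)$ is surjective for every $L/F$. Hence $\operatorname{ed}_F\mathcal G\le1$.

For $\ell>1$, rigidify by the characteristic subgroup $\Phi^{\ell-1}(N)$. By induction, the image of an object descends to a field $F_1$ of transcendence degree at most $\ell-1$ over $F$. Apply the case $\ell=1$ to the fibre of the rigidification over this $F_1$-point. ∎

**Lemma 3.2.** *Let $Z$ be a stack over a field $k$ of characteristic $p$, let $A\to Z$ be an affine bundle, and let $\xi\in Z(L)$. Let $\mathcal U\subset A$ be an open substack that meets the fibre over $\xi$.*

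*Suppose $\mathcal U$ is an étale gerbe over an algebraic space whose residue fields have transcendence degree at most $D$ over $k$. Suppose its group $N$ is a $p$-group with $\Phi^\ell(N)=1$, and that $D\ge1$ or $\ell=0$. Then $\operatorname{ed}_k\xi\le D+\ell$.*

*Proof.* We may assume that $L$ is transcendental over $k$, hence infinite. The fibre of $A$ over $\xi$ is an affine space over $L$, so $\xi$ lifts to $\mathcal U(L)$.

The image of this lift in the algebraic space is defined over a subfield $F\subset L$ with $\operatorname{trdeg}_kF\le D$. This proves the lemma if $\ell=0$. Otherwise $D\ge1$, and we may take $F$ infinite, by adjoining a transcendental element of $L$ if $F$ is finite. Now apply Lemma 3.1 to the fibre of $\mathcal U$ over $\operatorname{Spec}F$. ∎

## 4. Generic stabilizers do not jump when $e<p-1$

Let $O\subset S$ be a finite extension of complete DVRs of characteristic 0, with common uniformizer $\pi$. Normalize $v(\pi)=1$ and put $e=v(p)$. Assume that the residue extension $\kappa'/\kappa$ is purely inseparable of degree $p^\nu$. Then $S$ is free of rank $p^\nu$ over $O$. Put
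$$
J=\ker(S\otimes_OS\to S),\qquad T=\mathrm{id}\otimes\operatorname{Tr}_{S/O}\colon S\otimes_OS\to S.
$$

**Lemma 4.1.** *Let $j\ge1$. Suppose that $v(\sigma f-f)\ge j$ for all $f\in S$ and all $O$-embeddings $\sigma$ of $S$ in an algebraic closure of $\operatorname{Frac}S$. Then there is $z\in J^{\nu(p-1)}$ with*
$$
j\nu(p-1)\le v(T(z))\le e\nu .
$$
*In particular, if $\nu>0$ then $j(p-1)\le e$.*

*Proof.* The ideal $J$ is generated by the elements $1\otimes f-f\otimes1$. The map $T$ is the sum of the ring homomorphisms $f\otimes f'\mapsto f\sigma(f')$. So the left inequality holds for every $z\in J^{\nu(p-1)}$.

Write $\operatorname{Tr}(S)=\pi^mO$. Since $\operatorname{Tr}(1)=p^\nu$, we have $m\le e\nu$. The reduction of $\pi^{-m}\operatorname{Tr}$ is a nonzero $\kappa$-linear map $\tau\colon\kappa'\to\kappa$. As $\kappa'$ is a field, the pairing $(x,y)\mapsto\tau(xy)$ is nondegenerate. It remains nondegenerate after extending scalars to $\kappa'$. Consequently, for every $w\in S\otimes_OS$ that is nonzero modulo $\pi$, there is $w'\in S\otimes_OS$ with $v(T(ww'))=m$.

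Choose $x_1,\dots,x_\nu\in S$ whose residues generate a tower of degree $p$ extensions from $\kappa$ to $\kappa'$. The monomials $\prod x_i^{a_i}$ with $0\le a_i<p$ form an $O$-basis of $S$. Set
$$
w=\prod_{i=1}^\nu(1\otimes x_i-x_i\otimes1)^{p-1}\in J^{\nu(p-1)}.
$$
The coefficient of $1\otimes\prod x_i^{p-1}$ in $w$ is 1, so $w$ is nonzero modulo $\pi$. Take $z=ww'$. ∎

**Proposition 4.2.** *Let $Y$ be a regular connected stack with finite inertia, flat and of finite type over $R$. Assume that $Y_k$ is regular and integral. Let $h$ be the order of the generic stabilizer of $Y_K$, and let $H$ be the geometric generic stabilizer of $Y_k$.*

1. *We have $|H|=hp^\nu$ for some $\nu\ge0$.*
2. *If $e<p-1$, then $|H|=h$.*
3. *If $e=p-1$ and $h=1$, then $H$ is an étale elementary abelian $p$-group.*

*Proof.* **Localization.** The coarse space $M$ of $Y$ is normal. So its strict henselization $O_0$ at the generic point of $M_k$ is a DVR. The special fibre $\mathcal G$ of $Y\times_M\operatorname{Spec}O_0$ over $R$ is pro-étale over $Y_k$, hence reduced. It has exactly one point.

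A uniformizer $\varpi$ of $O_0$ is nilpotent on $\mathcal G$, and therefore vanishes on it. Thus $\varpi/\pi$ is a global function on $Y\times_M\operatorname{Spec}O_0$, that is, an element of $O_0$. Hence $\pi$ is a uniformizer of $O_0$.

Let $O$ be the completion of $O_0$, with fraction field $F$ and separably closed residue field $\kappa$. Put $Y_O=Y\times_M\operatorname{Spec}O$. Its generic fibre is a gerbe over $F$ with stabilizer of order $h$. Its special fibre is $\mathcal G$, which is a gerbe over a finite extension $\kappa'$ of $\kappa$. This extension is purely inseparable, say of degree $p^\nu$.

**A finite flat chart.** Take a smooth chart $U\to Y_O$. A gerbe of finite type over a field is smooth over that field, so $U_k$ is smooth over $\kappa'$. As $\kappa'$ is separably closed, $U_k$ has a $\kappa'$-rational point $u$.

Divide the regular local ring $\mathcal O_{U,u}$ by lifts of a regular system of parameters of $\mathcal O_{U_k,u}$, and complete. This gives a complete DVR $S$ with uniformizer $\pi$ and residue field $\kappa'$, together with a map $\operatorname{Spec}S\to Y_O$. The ring $S$ is free of rank $p^\nu$ over $O$. Put $E=\operatorname{Frac}S$.

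The map $\operatorname{Spec}S\to Y_O$ is flat by the fibrewise criterion, because any map from the spectrum of a field to a gerbe over a field is flat. The diagonal of $Y_O$ over $O$ is finite. Therefore
$$
\operatorname{Spec}S\times_{Y_O}\operatorname{Spec}S=\operatorname{Spec}B,
$$
where $B$ is finite and flat over $S$ through each of the two maps $s,t\colon S\to B$. Its fibres have the following descriptions.

- $\operatorname{Spec}(B/\pi B)$ is the automorphism group scheme of a section of $\mathcal G\to\operatorname{Spec}\kappa'$. It is a form of $H$, and $s\equiv t\pmod\pi$.
- $\operatorname{Spec}B[1/\pi]\to\operatorname{Spec}(E\otimes_FE)$ is finite étale and surjective, of degree $h$.

Comparing ranks over $S$ gives (1).

**Proof of (2).** Let $\sigma\colon E\to\overline E$ be an $F$-embedding. By surjectivity there is a homomorphism $\beta\colon B\to\overline E$ with $\beta s=\mathrm{id}$ and $\beta t=\sigma$. Its values are integral over $S$. Since $t(f)-s(f)\in\pi B$, we get $v(\sigma f-f)\ge1$ for all $f\in S$. Lemma 4.1 with $j=1$ shows that $\nu=0$ when $e<p-1$.

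**Proof of (3).** Now $B[1/\pi]=E\otimes_FE$. So $S\otimes_OS\subset B$, and the trace of $B$ over $s(S)$ extends $T$.

Put $c=\nu(p-1)=e\nu$. Lemma 4.1 gives $z\in J^c$ with $v(T(z))=c$. Since $J\subset\pi B$, the element $z/\pi^c$ lies in $B$, and its trace is a unit. Thus the trace map of the algebra $\mathcal O(H)$ is nonzero.

If $H$ were non-reduced, all local factors of $\mathcal O(H)$ would have length divisible by $p$, and the trace would vanish. So $H$ is étale. As $S$ is strictly henselian, $B\cong\prod_HS$. Hence $E/F$ is Galois, and composition in the groupoid identifies its Galois group with $H$.

The group $H$ fixes $\pi$ and acts trivially on $S/\pi$. Therefore
$$
\sigma\longmapsto\bigl(f\mapsto(\sigma f-f)/\pi\bmod\pi\bigr)
$$
is a homomorphism from $H$ to the $\mathbb F_p$-vector space of additive maps $S\to\kappa'$. Let $H'$ be its kernel. If $H'\ne1$, then Lemma 4.1 applied to $S^{H'}\subset S$ with $j=2$ gives $2(p-1)\le e$, which is false. So $H$ is elementary abelian. ∎

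## 5. Proof of Theorem A

### Step 1: reduction to finite inertia

By (F5), choose a representable étale map $Y\to X$, with $Y$ of finite type and finite inertia, and a lift $\eta\in Y(L)$ of $\xi$. After shrinking $Y$ around $\eta$, we may assume that $Y$ and $Y_k$ are connected.

We have $\operatorname{ed}_k\xi\le\operatorname{ed}_k\eta$, and $\operatorname{ged}_kY_k\le\operatorname{ged}_kX_k$ by (F1). The generic stabilizer of $Y_k$ is a subgroup of that of $X_k$. So it suffices to prove (1) and (2) for $\eta$.

Put $d=\dim Y_k$. By Proposition 4.2(1), the generic stabilizers of $Y_K$ and $Y_k$ have the same order $h$, which is prime to $p$.

### Step 2: the case $h=1$

Here $\operatorname{ged}_kY_k=d$. Let $Z\subset Y_k$ be the reduced closure of the image of $\eta$, and let $c$ be its codimension in $Y_k$. Shrink $Y$ so that $Z$ is regular. Let $\mathcal I\subset\mathcal O_Y$ be the ideal of $Z$.

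Form the dilatation (compare [BLR, §3.2])
$$
Y'=\operatorname{Spec}_Y\mathcal O_Y[\mathcal I/\pi].
$$
It is an open substack of the blow-up of $Y$ along $Z$. So it is regular and flat over $R$, and $Y'_K=Y_K$. It is affine over $Y$, so it has finite inertia.

Locally on a smooth chart, $\mathcal I$ is generated by a regular sequence $\pi,t_1,\dots,t_c$. There $Y'$ is obtained by adjoining variables $u_i$ with relations $\pi u_i=t_i$. Thus $Y'_k\to Z$ is an affine bundle of rank $c$. Intrinsically,
$$
Y'_k=\{\varphi\in(\mathcal I/\mathcal I^2)^\vee:\varphi(\pi)=1\}.
$$
In particular, $Y'_k$ is regular and integral of dimension $\dim Z+c=d$.

Apply Proposition 4.2 to $Y'$. If $e<p-1$, a dense open substack $\mathcal U\subset Y'_k$ is an algebraic space of dimension $d$. If $e=p-1$, a dense open substack $\mathcal U$ is an étale gerbe with elementary abelian group over such a space.

Since $\eta$ maps to the generic point of $Z$, the substack $\mathcal U$ meets the fibre over $\eta$. Lemma 3.2 gives $\operatorname{ed}_k\eta\le d$ in the first case and $\operatorname{ed}_k\eta\le d+1$ in the second. This proves (2), and it proves (1) when $h=1$.

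### Step 3: the general case of (1)

We first extend the generic stabilizer over all of $Y$. Let $I\to Y$ be the inertia stack. There is an open $V\subset Y$, containing the generic point of $Y_k$, over which $I$ has constant degree $h$. Over $V$ it is flat because $V$ is reduced, and étale because $p\nmid h$.

Let $\mathcal H\to Y$ be the normalization of $Y$ in $I|_V$. Since $I$ is finite over $Y$, there is a natural map $\mathcal H\to I$.

The cover $\mathcal H$ is étale over $Y_K$. Indeed, $I$ is finite and unramified there. Over a strictly henselian local scheme of a smooth chart, it is therefore a disjoint union of closed subschemes of the base, and those that dominate are copies of the base.

The complement of $V\cup Y_K$ has codimension at least 2. By Zariski–Nagata purity, $\mathcal H$ is finite étale over $Y$. Its group structure extends from $V$ by normality. The map $\mathcal H\to I$ is a homomorphism because it is one over $V$ and $I$ is separated over $Y$.

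We claim that this homomorphism is a closed immersion. Let $(A,\mathfrak m)$ be a strictly henselian local ring of a smooth chart. Suppose $\sigma\in\mathcal H(A)$ becomes trivial in $I(A/\mathfrak m)$. The kernels of
$$
I(A/\mathfrak m^{i+1})\to I(A/\mathfrak m^i)\qquad(i\ge1)
$$
are vector spaces over $A/\mathfrak m$, so they have no $h$-torsion. Hence $\sigma$ becomes trivial in every $I(A/\mathfrak m^i)$, and so in $I(A)$. Restricting to the generic point gives $\sigma=1$. So $\mathcal H\to I$ is a finite monomorphism, which proves the claim.

Let $Y\to\overline Y$ be the rigidification by $\mathcal H$. Then $\overline Y$ is smooth over $R$, with finite inertia and trivial generic stabilizers. By Step 2, the image of $\eta$ descends to some $y\in\overline Y(L_0)$ with $\operatorname{trdeg}_kL_0\le d$. If $Y_y$ denotes the fibre gerbe over $L_0$, then
$$
\operatorname{ed}_k\eta\le d+\operatorname{ed}_{L_0}Y_y .
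$$

Lift $y$ to a smooth chart $U\to\overline Y_k$ [LMB, Théorème 6.3], with image $u\in U$. Let $t_1,\dots,t_s$ be a regular system of parameters at $u$. The primes $(t_1,\dots,t_i)$ join $u$ to a generic point of $U$ by a chain of specializations, each given by a DVR.

Apply (F4) along this chain, and (F1) at its two ends. We find that $\operatorname{ed}_{L_0}Y_y$ is at most the essential dimension of the generic gerbe of $Y_k$. By (F2), $\operatorname{ed}_k\eta\le\operatorname{ged}_kY_k$. This proves (1).

### Step 4: sharpness

Let $k=\overline{\mathbb F}_p$ and $R=W(k)[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity. Then $e=p-1$. Put $\lambda=\zeta-1$. Let $m=2$ if $p$ is odd, and $m=3$ if $p=2$. The equation
$$
y^m=\frac{(1+\lambda x)^p-1}{\lambda^p}
$$
reduces to $y^m=x^p-x$. It defines a smooth proper elliptic or hyperelliptic curve $C$ over $R$, with one point at infinity.

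The automorphisms $x\mapsto\zeta x+1$ and $y\mapsto\zeta_my$ generate a cyclic group $G$ of order $pm$. It acts faithfully on $C_k$ and fixes the point at infinity. So $X=[C/G]$ has $\operatorname{ged}_kX_k=1$, and $X_k$ contains $BG$.

If $\operatorname{ed}_kBG\le1$, then $G$ acts faithfully on a unirational curve. By Lüroth's theorem, $G$ then embeds in $\mathrm{PGL}_2(k)$. But that group has no element of order $pm$. Hence $\operatorname{ed}_kX_k\ge2$, which proves (3). ∎

## 6. Odd characteristic

**Lemma 6.1.** *Let $X$ be a smooth integral Deligne–Mumford stack with finite inertia, of finite type over a field $k$ of characteristic not 2. Suppose every object has a functorial automorphism $\iota$ of order 2, and that $\iota$ generates the generic stabilizer. Let $a\ge0$, and assume the following.*

- *$X$ has a vector bundle of rank $2^ab$, with $b$ odd, on which $\iota$ acts by $-1$.*
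- *If $a\ge1$, some geometric stabilizer contains an extraspecial group $P$ of order $2^{2a+1}$ with centre $\langle\iota\rangle$.*

*Then $\operatorname{ged}_kX=\dim X+2^a$.*

*Proof.* By (F2) and (F3), we must show that the generic $\mu_2$-gerbe has index $2^a$. Call a sheaf *odd* if $\iota$ acts on it by $-1$. The index is a power of 2, and it is the greatest common divisor of the ranks of odd vector bundles on the generic gerbe. So it divides $2^a$.

For the converse we may assume $a\ge1$. Extend an odd bundle on the generic gerbe to a coherent sheaf on $X$, and let $\mathcal F$ be the odd summand of the extension. Let $x$ be a geometric point whose stabilizer contains $P$. Since $X$ is smooth,
$$
\operatorname{rank}\mathcal F=\sum_i(-1)^i\dim L_ix^*\mathcal F .
$$
Each derived fibre $L_ix^*\mathcal F$ is a representation of $P$ on which $\iota$ acts by $-1$. The only irreducible representation of this kind has dimension $2^a$. Hence $2^a$ divides $\operatorname{rank}\mathcal F$. ∎

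Let $k$ have characteristic $p>2$, and let $R$ be a Cohen ring of $k$. Then $e=1<p-1$.

**Proof of Theorem B (for $2g-2+n>0$) and Theorem C when $p>2$.** The stacks $\mathcal M_{g,n}$, $\overline{\mathcal M}_{g,n}$ and $\mathcal A_g$ are separated smooth Deligne–Mumford stacks over $\mathbb Z$ with geometrically irreducible fibres [DM, Kn, FC].

In characteristic 0, the generic stabilizer has order 2 for $(g,n)=(1,1),(2,0)$ and for $\mathcal A_g$. It is trivial in all other cases. By Proposition 4.2(2), the same holds over $k$. Theorem A(1) now gives $\operatorname{ed}=\operatorname{ged}$ for each of these stacks.

When the generic stabilizer is trivial, this common value is the dimension. In the remaining cases we apply Lemma 6.1 to the Hodge bundle, which has rank $g$.

For $\mathcal A_g$, including $\mathcal A_1=\mathcal M_{1,1}$, take $\iota=-1$ and write $g=2^ab$ with $b$ odd. Signed permutation matrices act on a power $E^g$ of an elliptic curve and preserve the product polarization. The signed permutation matrices of size 2 form a dihedral group of order 8. Their $a$-fold Kronecker products, tensored with the identity matrix of size $b$, form the required group $P$. So $\operatorname{ged}\mathcal A_g=g(g+1)/2+2^a$.

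For $\mathcal M_2$, let $\iota$ be the hyperelliptic involution. On the curve $y^2=x^5-x$, consider the automorphisms
$$
(x,y)\mapsto(-x,iy),\qquad(x,y)\mapsto(1/x,\,iy/x^3),
$$
where $i^2=-1$. Both have square $\iota$, and their commutator is $\iota$. They generate a quaternion group of order 8. So $\operatorname{ged}\mathcal M_2=3+2=5$. ∎

**Proof of Theorem D.** (1) The stack of proper, geometrically reduced and connected, local complete intersection curves of genus $g$ is smooth over $\mathbb Z$, and $\mathcal M_g$ is dense in each fibre [St, chapter *Moduli of Curves*]. Theorem A(1) gives $\operatorname{ed}_kC\le\operatorname{ged}_k\mathcal M_g$, which we have just computed.

(2) This stack is separated, Deligne–Mumford, and smooth of relative dimension 19 over $\mathbb Z[1/\delta]$ [Ri]. In characteristic 0 its generic stabilizer is trivial for $\delta>2$ [G, §4]. Apply Proposition 4.2(2) and Theorem A(1) near each connected component of the special fibre. ∎

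## 7. Characteristic 2

By (F2), each stack in question has essential dimension at least its dimension. If the generic stabilizer is nontrivial, the essential dimension is at least one more, because a nontrivial finite group has positive essential dimension over an algebraically closed field. This gives the lower bounds in Theorem C and in the stable range of Theorem B.

By (F1), it suffices to prove the upper bounds over $k=\mathbb F_2$.

### 7.1. Bounding a residual gerbe

Let $X$ be a smooth Deligne–Mumford stack of dimension $d$ over $\mathbb F_2$, with finite inertia. Let $x$ be a point with residual gerbe $\mathcal G\to\operatorname{Spec}\kappa$, and put $r=\operatorname{trdeg}\kappa$.

Choose an object of $\mathcal G$ over $\kappa^{\rm sep}$, and let $G$ be its automorphism group. Vector spaces and affine spaces attached functorially to this object descend to bundles on $\mathcal G$. The *kernel* of such a bundle is the subgroup of $G$ that acts trivially on its fibre.

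Suppose $\mathcal G$ has an affine bundle of rank $b$ whose kernel $N$ is a 2-group with $\Phi^\ell(N)=1$. The stabilizer equals $N$ on a dense open substack of this bundle. So, for every $\xi$ lying over $x$, Lemma 3.2 gives
$$
\operatorname{ed}\xi\le D+\ell\qquad\text{whenever }D\ge\max(1,\,r+b).\tag{7.1}
$$

**Lemma 7.1.** *Let $\mathcal E_0\subset\mathcal E$ be vector bundles on $\mathcal G$, with $G$ acting trivially on $\mathcal E_0$. Assume that $\kappa$ is infinite or that $\mathcal E_0=0$. Then there is an affine bundle of rank $\operatorname{rk}\mathcal E-\operatorname{rk}\mathcal E_0$ with the same kernel as $\mathcal E$.*

*Proof.* We may assume that $\kappa$ is infinite. The bundle $\mathcal E_0^\vee$ is pulled back from a $\kappa$-vector space $\Lambda$. For $\lambda\in\Lambda$, let $A_\lambda$ be the fibre of $\mathcal E^\vee\to\mathcal E_0^\vee$ over $\lambda$.

Suppose $\sigma\in G$ acts nontrivially on $\mathcal E$. The $\lambda\in\Lambda\otimes\kappa^{\rm sep}$ for which $\sigma$ fixes $A_\lambda$ pointwise form either the empty set or a proper subspace. Choose $\lambda\in\Lambda$ outside these finitely many subspaces. ∎

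Let $T_x$ be the tangent space of $X$ at the chosen object. The map $\operatorname{Spec}\kappa^{\rm sep}\to X$ is formally unramified. So it gives an inclusion
$$
T_0:=\operatorname{Der}(\kappa^{\rm sep})\subset T_x .
$$
Here $\dim T_0=r$ because $\mathbb F_2$ is perfect, and $G$ acts trivially on $T_0$. If $r>0$ then $\kappa$ is infinite. Lemma 7.1 therefore gives the following.

**(7.2)** *There is an affine bundle of rank $d-r$ on $\mathcal G$ with the same kernel as $T_x$.*

### 7.2. Stable curves

An *elliptic tail* of a stable pointed curve is an irreducible component of arithmetic genus one that has no marked points and meets the rest of the curve in exactly one point.

**Lemma 7.2.** *Let $C$ be a stable curve of type $(g,n)\ne(1,1)$ without elliptic tails, over an algebraically closed field of characteristic 2. Let $N$ be the group of automorphisms acting trivially on the tangent space $T_C$ of $\overline{\mathcal M}_{g,n}$. Then $N=1$ if $(g,n)\ne(2,0)$, and $|N|\le2$ if $(g,n)=(2,0)$.*

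*Proof.* Let $C_v$ be the components of the normalization. Let $g_v$ be the genus of $C_v$, and let $D_v$ be the divisor of its $n_v$ special points. There is an equivariant exact sequence
$$
0\to\bigoplus_vH^0\bigl(C_v,\omega_{C_v}^{2}(D_v)\bigr)^\vee\to T_C\to\bigoplus_{q\text{ a node}}L_q\to0,
$$
where each $L_q$ is a line. Hence every $\sigma\in N$ fixes every node. It also fixes every marked point.

Suppose $\sigma$ moves a component. Then all special points of that component lie on its image as well, and conversely. So $C$ has exactly two components, both smooth and unmarked. The corresponding summands on the left are exchanged, and must therefore vanish. Thus $C$ consists of two rational curves meeting in three points, and has type $(2,0)$.

Now suppose $\sigma$ preserves all components and acts nontrivially on $C_v$. On $D_v$ it can only exchange the two branches of a self-node. It acts trivially on the sections of $\omega_{C_v}^2(D_v)$. This bundle has degree $4g_v-4+n_v$, so it is very ample if $2g_v+n_v\ge5$. That leaves five possibilities for $(g_v,n_v)$.

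- **$(1,1)$.** The component is an elliptic tail, or $C$ has type $(1,1)$. Both are excluded.
- **$(0,3)$.** The automorphism moves a special point, so the component has a self-node. Again it is an elliptic tail, or $C$ has type $(1,1)$.
- **$(0,4)$.** An involution of $\mathbb P^1$ in characteristic 2 has only one fixed point. So $\sigma$ exchanges the branches of two self-nodes.
- **$(1,2)$.** Here $\sigma$ is the involution of the double cover defined by $|D_v|$. It exchanges the two special points, which therefore form a self-node.
- **$(2,0)$.** Here $\sigma$ is the hyperelliptic involution.

In each of the last three cases, $C$ is irreducible of type $(2,0)$ and $\sigma$ is uniquely determined. For the two-component curve found above, no nontrivial element of $N$ preserves the components, so again $|N|\le2$. ∎

**Genus one.** To each stable one-pointed curve $(E,P)$ of genus one we attach, functorially, an affine space $A(E)$ on which $\operatorname{Aut}(E,P)$ acts faithfully. Take a Weierstrass equation $y^2+a_1xy+a_3y=x^3+\cdots$.

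- If $a_1=0$, then $E$ is the supersingular curve, with $j=0$. Let $A(E)$ be the affine plane of linear forms $\varphi$ on $H^0(E,\mathcal O(3P))$ with $\varphi(1)=1$. It contains $E\setminus P$ equivariantly, so the action is faithful.
- If $a_1\ne0$, which includes the nodal case, then $\operatorname{Aut}(E,P)=\{\pm1\}$. Let $A(E)$ be the affine line of splittings of $\mathfrak m_P/\mathfrak m_P^3\to\mathfrak m_P/\mathfrak m_P^2$. Inversion sends $z=x/y$ to $z+a_1z^2$ modulo $z^3$. So it acts on $A(E)$ by a nonzero translation.

Let $\epsilon(E)=0$ in the first case and $\epsilon(E)=1$ in the second. The field of moduli of $E$ has transcendence degree at most $\epsilon(E)$, and
$$
\epsilon(E)+\dim A(E)=2.\tag{7.3}
$$

**Proof of the upper bounds in Theorem B for $2g-2+n>0$.** Let $x$ be a point of $\overline{\mathcal M}_{g,n}$, represented by a curve $C$ over $\kappa^{\rm sep}$. Put $d=3g-3+n$.

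*Type $(1,1)$.* The bundle $A(C)$ has trivial kernel. By (7.1) and (7.3), $\operatorname{ed}\xi\le2$.

*Type $(2,0)$.* If $C$ has no elliptic tail, then (7.1), (7.2) and Lemma 7.2 give $\operatorname{ed}\xi\le3+1$. Otherwise $C$ is the union of two elliptic tails $E_1$ and $E_2$. The bundle $A(E_1)\times A(E_2)$ has trivial kernel, and $r\le\epsilon(E_1)+\epsilon(E_2)$. So $\operatorname{ed}\xi\le4$ by (7.1) and (7.3).

*All other types.* Let $E_1,\dots,E_m$ be the elliptic tails, where $m\ge0$. Remove them and mark the attaching points. This gives a stable curve $C'$ of type $(g-m,n+m)$. It has no elliptic tails, and its type is neither $(1,1)$ nor $(2,0)$.

With the new markings unordered, $C'$ defines a point $x'$ of $[\overline{\mathcal M}_{g-m,n+m}/S_m]$. This stack is smooth of dimension $d-2m$. The construction is functorial, so it gives a map $\mathcal G\to\mathcal G'$ of residual gerbes.

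Let $r'$ be the transcendence degree of the residue field of $x'$. Since $C$ is obtained by gluing the $E_i$ to $C'$, we have $r\le r'+\sum\epsilon(E_i)$.

Apply (7.2) at $x'$ and pull back to $\mathcal G$. This gives an affine bundle $A'$ of rank $d-2m-r'$. Put
$$
A=A'\times\prod_{i=1}^mA(E_i),
$$
where $G$ permutes the factors $A(E_i)$ as it permutes the tails.

An element of the kernel of $A$ preserves each tail and is the identity on it. It therefore induces an automorphism of the $(n+m)$-pointed curve $C'$, and this automorphism acts trivially on $T_{C'}$. By Lemma 7.2 it is the identity. So $A$ has trivial kernel. By (7.3),
$$
r+\operatorname{rk}A\le r'+(d-2m-r')+2m=d .
$$
Now (7.1) gives $\operatorname{ed}\xi\le d$ if $d\ge1$. If $d=0$, the stack is a point. ∎

**Remark 7.3.** At the generic point of $\mathcal M_g$ we have $T_0=T_x$. So Lemma 7.2 shows that the generic stabilizer is trivial for $g\ge3$. Theorem A(2), over a Cohen ring, then gives $\operatorname{ed}_kC\le3g-2$ in characteristic 2 for all curves of genus $g\ge3$ as in Theorem D(1).

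### 7.3. Abelian varieties

**Proof of the upper bound in Theorem C.** The case $g=1$ was treated above. Let $g\ge2$ and $d=g(g+1)/2$. Let $x$ be a point of $\mathcal A_g$, represented by a principally polarized abelian variety $A$ over $\kappa^{\rm sep}$. We must show that $\operatorname{ed}\xi\le d+1$ for every $\xi$ over $x$. Put
$$
V=H^0(A,\Omega^1)\subset\mathbb H=H^1_{\rm dR}(A).
$$

The polarization identifies $\mathbb H/V$ with $V^\vee$. The Kodaira–Spencer isomorphism identifies $T_x$ with the space of symmetric bilinear forms on $V$ [FC, III.9]. Under this identification, a derivation $\partial\in T_0$ corresponds to the map $V\to\mathbb H/V$ induced by the Gauss–Manin connection $\nabla_\partial$.

In characteristic 2, a linear automorphism that fixes all symmetric bilinear forms is the identity. Indeed, it fixes $\varphi\otimes\varphi$, and hence $\varphi$, for every linear form $\varphi$. So $V$ and $T_x$ have the same kernel, which we call $G_1$.

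Let $G_2\subset G_1$ be the kernel of $\mathbb H$. The map $\sigma\mapsto\sigma-1$ embeds $G_1/G_2$ in $\operatorname{Hom}(\mathbb H/V,V)$. So $G_1/G_2$ is elementary abelian.

Over $\bar\kappa$, the group $G$ acts faithfully on the free $W(\bar\kappa)$-module $H^1_{\rm cris}$, whose reduction modulo 2 is $\mathbb H\otimes\bar\kappa$. An element $\sigma\in G_2$ is congruent to 1 modulo 2, so $\sigma^2\equiv1\pmod4$. Since $\sigma$ has finite order, Minkowski's lemma gives $\sigma^2=1$. Thus $G_2$ is elementary abelian, and $\Phi^2(G_1)=1$.

Consider the canonical subspace
$$
U=\sum_{\sigma\in G_1}(\sigma-1)\mathbb H\subset V.
$$
If $U=0$, then $G_1=G_2$. In that case (7.1) and (7.2) give $\operatorname{ed}\xi\le d+1$.

Suppose $U\ne0$. Automorphisms of $A$ commute with $\nabla$, so $\nabla_\partial U\subset U\subset V$. Hence every form in $T_0$ has $U$ in its radical, and $T_0$ is a space of symmetric bilinear forms on $V/U$. It follows that
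$$
r\le\frac{g(g-1)}2=d-g .
$$

If $r\le d-g-1$, apply (7.1) to the bundle $V$, with $\ell=2$ and $D=r+g$. This gives $\operatorname{ed}\xi\le r+g+2\le d+1$.

If $r=d-g$, then $\dim U=1$, and $T_0$ consists of all symmetric bilinear forms on $V/U$. Since $G$ acts trivially on $T_0$, it acts trivially on $V/U$. Also $r\ge1$, so $\kappa$ is infinite. Lemma 7.1, applied to $(V/U)^\vee\subset V^\vee$, gives an affine bundle of rank 1 with kernel $G_1$. By (7.1),
$$
\operatorname{ed}\xi\le(d-g+1)+2\le d+1 .
$$
This completes the proof of Theorem C. ∎

## 8. The unstable cases of Theorem B

These cases work as in [BRV1]. We include the arguments to show that they hold in every characteristic.

A genus zero curve with one or two marked points is $\mathbb P^1$ with standard markings. So the essential dimension is 0.

Unmarked genus zero curves correspond to quaternion algebras. In every characteristic these are defined by two parameters. By Tsen's theorem, a nonsplit one over an extension of $\bar k$ does not descend to transcendence degree 1. So $\operatorname{ed}_k\mathcal M_{0,0}=2$.

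For $\mathcal M_{1,0}$, let $E$ be the Tate curve over $F=\bar k((q))$, and let $\ell\ne\operatorname{char}k$ be a prime. The extension
$$
0\to\mu_\ell\to E[\ell]\to\mathbb Z/\ell\to0
$$
has Kummer class $q$. Consider the $\mathbb Z/\ell$-torsor $F(t^{1/\ell})/F(t)$. Up to sign, its boundary is the class of the cyclic algebra $(t,q)_\ell$, which has index $\ell$. By (F3), $\operatorname{ed}_FB(E[\ell])\ge\ell$.

Sending an $E[\ell]$-torsor to the induced $E$-torsor defines a representable morphism $B(E[\ell])\to(\mathcal M_{1,0})_F$. Its fibres have dimension at most 1. By (F1), $\operatorname{ed}_k\mathcal M_{1,0}\ge\ell-1$ for every such $\ell$. Hence $\operatorname{ed}_k\mathcal M_{1,0}=\infty$. This completes the proof of Theorem B. ∎

## References

- [AOV] D. Abramovich, M. Olsson, A. Vistoli, *Tame stacks in positive characteristic*, Ann. Inst. Fourier 58 (2008), 1057–1091.
- [BDH] I. Biswas, A. Dhillon, N. Hoffmann, *On the essential dimension of coherent sheaves*, J. Reine Angew. Math. 735 (2018), 265–285.
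- [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- [BRV1] P. Brosnan, Z. Reichstein, A. Vistoli, *Essential dimension of moduli of curves and other algebraic stacks*, with an appendix by N. Fakhruddin, J. Eur. Math. Soc. 13 (2011), 1079–1112; arXiv:0907.0924.
- [BRV2] P. Brosnan, Z. Reichstein, A. Vistoli, *Essential dimension in mixed characteristic*, Doc. Math. 23 (2018); arXiv:1801.02245.
- [BV] G. Bresciani, A. Vistoli, *The genericity theorem for the essential dimension of tame stacks*, Pure Appl. Math. Q.; arXiv:2111.01117.
- [DM] P. Deligne, D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969), 75–109.
- [FC] G. Faltings, C.-L. Chai, *Degeneration of Abelian Varieties*, Springer, 1990.
- [G] A. Gao, *Essential dimension of the moduli stack of polarized K3 surfaces*, arXiv:1909.09951.
- [KM] S. Keel, S. Mori, *Quotients by groupoids*, Ann. of Math. 145 (1997), 193–213.
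- [Kn] F. Knudsen, *The projectivity of the moduli space of stable curves II*, Math. Scand. 52 (1983), 161–199.
- [LMB] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.
- [Ra] M. Raynaud, *Schémas en groupes de type $(p,\dots,p)$*, Bull. Soc. Math. France 102 (1974), 241–280.
- [Ri] J. Rizov, *Moduli stacks of polarized K3 surfaces in mixed characteristic*, arXiv:math/0506120.
- [RV] Z. Reichstein, A. Vistoli, *A genericity theorem for algebraic stacks and essential dimension of hypersurfaces*, J. Eur. Math. Soc. 15 (2013), 1999–2026.
- [S] F. Scavia, *Essential dimension and genericity for quiver representations*, arXiv:1810.08864.
- [St] The Stacks Project Authors, *The Stacks Project*.
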